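\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\I}{{\mathbf I}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\ga}{\gamma}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\z}{\zeta}
\newcommand{\vt}{\vartheta}
\newcommand{\const}{\mathrm{const}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Van}{Van}
\DeclareMathOperator*{\Res}{Res}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newenvironment{rem}{\medskip\noindent{\it Remark:\/} }{\medskip}

\begin{document}

\title[Constant factor and remainder in the six-vertex model]
{The constant factor and the exact remainder for the six-vertex model with
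domain wall boundary conditions. Antiferroelectric phase}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bleher and Liechty proved that the partition function of the antiferroelectric
six-vertex model with domain wall boundary conditions satisfies
$Z_n=C\vt_4(n\om)F^{n^2}(1+O(n^{-1}))$, with an undetermined constant $C$.
We evaluate $C$, show that the remainder is exponentially small, and find the
leading term of every exponential order of the remainder. We then obtain an
asymptotic formula which holds uniformly up to the transition to the disordered
phase. On the transition line it gives the constant factor and the true size of
the remainder, which is logarithmic. The proofs rest on an exact Fredholm
determinant formula, derived from the Frobenius determinant by a particle-hole
transformation.
\end{abstract}

\maketitle

\section{Introduction and formulation of the main results}

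\subsection{Definition of the model}
A state of the six-vertex model on the $n\times n$ square lattice is an
orientation of the edges in which every vertex has two incoming and two outgoing
edges. Under the {\it domain wall boundary conditions} (DWBC), the external
vertical edges are directed inward and the external horizontal edges outward.
A vertex has weight $a$ if its arrows point right and up, or left and down. It has
weight $b$ if they point right and down, or left and up, and weight $c$ in the two
remaining cases. The partition function $Z_n$ is the sum, over all states, of the
product of the vertex weights. It is a homogeneous polynomial of degree $n^2$ in
$a,b,c$.

Let $\Delta=(a^2+b^2-c^2)/(2ab)$. The {\it antiferroelectric phase} is the region
$\Delta<-1$. Up to a common factor, its weights are
\begin{equation}\label{weights}
a=\sinh(\ga-t),\qquad b=\sinh(\ga+t),\qquad c=\sinh(2\ga),\qquad |t|<\ga .
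\end{equation}
The critical line $\Delta=-1$, which separates it from the disordered phase, is
reached as $\ga\to0$ with $t/\ga$ fixed.

\subsection{The partition function for a finite $n$}
For a function $G$, write
$H_n[G](z)=\det\big(G^{(j+k)}(z)\big)_{0\le j,k<n}$.
The Izergin-Korepin formula \cite{Kor,Ize,ICK} states that
\begin{equation}\label{IK}
Z_n=\frac{(ab)^{n^2}\tau_n(t)}{\prod_{k=0}^{n-1}(k!)^2}\,,\qquad
\tau_n=H_n[\phi],\qquad
\phi(t)=\frac{c}{ab}=2\sum_{l\in\Z}e^{2tl-2\ga|l|}.
\end{equation}
Thus $\tau_n$ is the moment determinant of a discrete weight, as observed by
Zinn-Justin \cite{ZJ}.

\subsection{Main results: Asymptotics of the partition function}
We use the Jacobi theta functions $\vt_j$ of nome $q$, in the notation of
\cite{WW}. The identities that we need are listed in Appendix \ref{app}. Set
\begin{equation}\label{param}
L=\frac{\pi^2}{2\ga}\,,\qquad q=e^{-L},\qquad
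\om=\frac{\pi}{2}\Big(1+\frac t\ga\Big),\qquad
F=\frac{\pi ab\,\vt_1'(0)}{2\ga\,\vt_1(\om)}\,.
\end{equation}

The rigorous large $n$ analysis of $Z_n$ began with the work of Bleher and Fokin
\cite{BF} on the disordered phase; see \cite{BLbook} for an account of all phases.
In the antiferroelectric phase, Bleher and Liechty \cite{BL} proved the conjecture
of Zinn-Justin \cite{ZJ} that, for fixed $\ga$ and $t$,
\begin{equation}\label{BLthm}
Z_n=C\,\vt_4(n\om)F^{n^2}\big(1+O(n^{-1})\big)
\end{equation}
with some $C>0$. On the critical line, Bogoliubov, Kitaev and Zvonarev \cite{BKZ}
found the growth $n^{1/12}F^{n^2}$, and Bleher and Bothner \cite{BB1} determined
the constant factor up to an unknown absolute constant. The constant factor is
known in the ferroelectric phase \cite{BLbook} and on its boundary \cite{BB2}.
To our knowledge, $C$ in \eqref{BLthm} has not been evaluated, and the error term
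has not been improved.

Our first result gives the constant, with an error bound that holds for all values
of the parameters.

\begin{theo}\label{th1}
For all $n\ge1$ and $|t|<\ga$,
\begin{equation}\label{main1}
Z_n=C\,\vt_4(n\om)F^{n^2}D_n,
\end{equation}
where $D_n$ is the Fredholm determinant of Proposition \ref{propAB} and
\begin{equation}\label{main2}
C=\sqrt{\frac{\pi}{2\ga}}\;e^{\ga/2}\prod_{l=1}^\infty\frac1{1-e^{-4\ga l}}
=e^{\ga/3}q^{-1/12}\prod_{l=1}^\infty\frac1{1-q^{2l}}\,.
\end{equation}
The sequence $D_n$ is strictly increasing, and
\begin{equation}\label{main3}
0<-\log D_n\le\Big(\log 2+\frac{\pi^2}{24\ga}\Big)e^{-4nq\sin\om}.
\end{equation}
\end{theo}

To describe the remainder exactly, introduce
\begin{equation}\label{defR}
R(z)=\frac{\vt_4(z-\om/2)}{\vt_4(z+\om/2)}\,.
\end{equation}
By Lemma \ref{lemsaddle}, $R$ has a unique critical point $z_0$ in $(0,\pi/2)$, and
\begin{equation}\label{defrho}
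\rho=R(z_0)^2\in(0,1),\qquad \sigma=R''(z_0)/R(z_0)>0.
\end{equation}
For instance, if $t=0$ then $z_0=\pi/4$ and $\rho=\vt_4^2(0)/\vt_3^2(0)$.
Put $t_0=\ga(4z_0/\pi-1)$ and
\begin{equation}\label{defA}
A_m=\frac{\tau_m(t_0)}{(2\pi)^m}
\left(\frac{2\ga\,\vt_1'(0)}{\pi\sigma\,\vt_1(2z_0)}\right)^{m^2}>0 .
\end{equation}

\begin{theo}\label{th2}
For all $n\ge1$ and $|t|<\ga$ we have the convergent expansion
\begin{equation}\label{main4}
Z_n=CF^{n^2}\sum_{m=0}^\infty(-1)^mE_m(n),\qquad E_0(n)=\vt_4(n\om),
\end{equation}
where $E_m(n)>0$ is the $2m$-fold integral \eqref{Em}. The partial sums are
alternately upper and lower bounds for $Z_n$. For fixed $\ga$, $t$ and $m\ge1$,
as $n\to\infty$,
\begin{equation}\label{main5}
E_m(n)=A_m\,\vt_4(n\om+2mz_0)\,\frac{\rho^{mn}}{n^{m^2}}\big(1+O(n^{-1})\big).
\end{equation}
In particular,
\begin{equation}\label{main6}
Z_n=CF^{n^2}\left[\vt_4(n\om)-A_1\vt_4(n\om+2z_0)\frac{\rho^n}{n}
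+O\Big(\frac{\rho^n}{n^2}\Big)\right].
\end{equation}
\end{theo}

Thus the relative error in \eqref{BLthm} is of exact order $\rho^n/n$. The bound
\eqref{main3} degenerates as $\ga\to0$, and the next theorem describes what happens
there. Let $\mathbf T_1,\mathbf T_2$ be the operators of convolution on $L^2(\R)$ with
\begin{equation}\label{defk}
k_1(y)=\frac1{2\pi\cosh y}\,,\qquad k_2(y)=\frac{2}{\pi^2+4y^2}\,,
\end{equation}
and define the {\it crossover function}
\begin{equation}\label{defD}
\D(s)=\det\big(\I-V\mathbf T_1V\mathbf T_2\big),\qquad
V(\xi)=e^{-s\cosh2\xi},\qquad s>0 .
\end{equation}
We denote by $\z_{\rm R}$ the Riemann zeta function.

\begin{theo}\label{th3}
As $N=n\sin\om\to\infty$, uniformly over all $\ga>0$ and $|t|<\ga$,
\begin{equation}\label{main7}
Z_n=C\,\vt_4(n\om)F^{n^2}\,\D(4Nq)\left(1+O\Big(\frac1{\log N}\Big)\right).
\end{equation}
The function $\D$ increases strictly from $0$ to $1$, and
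\begin{equation}\label{main8}
\D(s)=e^{-\z_{\rm R}'(-1)}(s/2)^{1/12}(1+o(1)),\qquad s\to0.
\end{equation}
\end{theo}

Consequently, when the parameters vary and $N\to\infty$, the relation
$Z_n\sim C\vt_4(n\om)F^{n^2}$ holds if and only if $Ne^{-\pi^2/2\ga}\to\infty$.
Our last result concerns the critical line itself.

\begin{theo}\label{th4}
Let $a=1-\z$, $b=1+\z$, $c=2$ with $|\z|<1$, and put
\[
N=n\cos\frac{\pi\z}{2}\,,\qquad F_c=\frac{\pi(1-\z^2)}{2\cos(\pi\z/2)}\,.
\]
As $N\to\infty$, uniformly in $\z$,
\begin{equation}\label{main9}
Z_n=e^{-\z_{\rm R}'(-1)}(2N)^{1/12}F_c^{n^2}
\left(1-\frac{1+o(1)}{24\log^2N}\right).
\end{equation}
\end{theo}

\begin{rem}
The leading term of \eqref{main9} agrees with \cite[Theorem 2]{BB1}, and it shows
that the absolute constant left open there is $2^{1/12}e^{-\z_{\rm R}'(-1)}$.
That theorem is stated with a relative error $O(n^{-1})$. By \eqref{main9}, this
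error term cannot hold. Our correction corresponds to a non-oscillating term of
order $1/(n\log^3n)$ in $\log(Z_{n+1}/Z_n)$, which is the order of the terms
omitted in \cite{BKZ}. As a check of the constant, take $\z=0$. Then
$Z_n=2,\,8,\,80,\,1920$ for $n=1,2,3,4$, and the ratios of these numbers to the
leading term are $1.019$, $0.992$, $1.003$, $0.996$.
\end{rem}

The proofs use neither \eqref{BLthm} nor a Riemann-Hilbert problem. We compare the
weight in \eqref{IK} with $e^{2tl}/\cosh(2\ga l)$, whose moment determinant is
exactly a constant multiple of the leading term. Zinn-Justin \cite{ZJ} had noticed
that this term solves the Toda equation. Polynomials of Stieltjes-Carlitz type
attached to elliptic solutions of that equation are studied in \cite{Zhe}, and the
Frobenius determinant is used for a similar purpose in \cite{TZ}.

Other Fredholm determinant formulae for $Z_n$ are due to Slavnov \cite{Sla} and to
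Colomo and Pronko \cite{CP}. The closest work in method is that of Liao and Zhang
\cite[Section 3]{LZ}, who compare the weight with a solvable reference weight in
order to study ratios of inhomogeneous partition functions. The main step here is
to pass from particles to holes, and to write the kernel of the holes as a double
integral. This yields the constant and a determinant close to $1$. For Theorems
\ref{th3} and \ref{th4} we adapt the random walk method of Kac \cite{Kac}.

\section{Comparison with an elliptic weight}

Let $\Lambda=\frac{2\pi}{L}\Z$ and
\begin{equation}\label{Phi}
\Phi(z)=\frac{2\pi}{L}\sum_{p\in\Lambda}e^{p(z-\pi/2)-\pi|p|/2},\qquad 0<\Re z<\pi .
\end{equation}
The substitution $p=2\pi l/L$ in \eqref{IK} gives
$\phi(t)=\frac{\pi}{2\ga}\Phi(\om)$, hence
\begin{equation}\label{tauPhi}
\tau_n(t)=\Big(\frac{\pi}{2\ga}\Big)^{n^2}H_n[\Phi](\om).
\end{equation}
For real $\al$, introduce the function
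\begin{equation}\label{defS}
S_\al(z)=\frac{\vt_1'(0)\,\vt_4(z+\al)}{\vt_4(\al)\,\vt_1(z)}\,.
\end{equation}
It has simple poles on $\pi\Z+iL\Z$, with residue $1$ at the origin. By \eqref{A1},
$S_\al(z+\pi)=-S_\al(z)$ and $S_\al(z+iL)=e^{-2i\al}S_\al(z)$. It follows that
\begin{equation}\label{Ssum}
S_\al(z)=\sum_{\nu\in\Z}\frac{e^{2i\nu\al}}{\sin(z+i\nu L)}\,,
\end{equation}
because the difference of the two sides is entire, bounded, and changes sign under
$z\mapsto z+\pi$. For $0<\Re z<\pi$ we have
$1/\sin z=\int_\R e^{pz}(1+e^{\pi p})^{-1}dp$, so Poisson summation gives
\begin{equation}\label{S0}
S_0(z)=\frac{2\pi}{L}\sum_{p\in\Lambda}\frac{e^{pz}}{1+e^{\pi p}}\,,\qquad 0<\Re z<\pi .
\end{equation}

Write $\Van(v)=\prod_{j<k}(v_k-v_j)$. If $G$ is analytic at $z$, then
\begin{equation}\label{confl}
\frac{\det\big(G(z+v_j-u_k)\big)_{j,k=1}^m}{\Van(v)\Van(-u)}
\quad\text{is analytic at $u=v=0$, with value}\quad
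\frac{H_m[G](z)}{\prod_{k<m}(k!)^2}\,.
\end{equation}
Applying this to the Frobenius determinant \eqref{A6}, we obtain
\begin{equation}\label{HS}
\frac{H_m[S_\al](z)}{\prod_{k<m}(k!)^2}
=\frac{\vt_4(\al+mz)}{\vt_4(\al)}\left(\frac{\vt_1'(0)}{\vt_1(z)}\right)^{m^2}.
\end{equation}

On $\Lambda$, consider the functions
\[
w_0(p)=\frac{e^{p\om}}{1+e^{\pi p}}\,,\qquad g(p)=e^{-\pi|p|},\qquad
f(p)=\frac{g(p)}{1+g(p)}=\frac1{1+e^{\pi|p|}}\,.
\]
Let $P_0,P_1,\dots$ be the orthonormal polynomials for $w_0$. Let $\mathbf P_n$ be
the orthogonal projection in $\ell^2(\Lambda)$ onto the span of $P_k\sqrt{w_0}$,
$k<n$. The operator
\begin{equation}\label{defM}
\mathbf M_n=\sqrt f\,(\I-\mathbf P_n)\sqrt f
\end{equation}
is of trace class and of infinite rank, and $0\le\mathbf M_n\le\frac12$.

\begin{prop}\label{propholes}
Formulae \eqref{main1} and \eqref{main2} hold with $D_n=\det(\I-\mathbf M_n)$.
Moreover, $0<D_n<D_{n+1}<1$.
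\end{prop}

\begin{proof}
We have $(1+g)w_0=e^{p(\om-\pi/2)-\pi|p|/2}$. By \eqref{Phi} and \eqref{S0},
$H_n[\Phi](\om)$ and $H_n[S_0](\om)$ are therefore the moment determinants of
$\frac{2\pi}L(1+g)w_0$ and $\frac{2\pi}Lw_0$. Passing from monomials to the $P_k$,
we find
\[
\frac{H_n[\Phi](\om)}{H_n[S_0](\om)}
=\det\Big(\delta_{jk}+\sum_{p\in\Lambda}P_jP_k\,g\,w_0\Big)_{0\le j,k<n}
=\det(\I+g\mathbf P_n).
\]
Since $\I+g\mathbf P_n=(1+g)\big(\I-f(\I-\mathbf P_n)\big)$, this equals $\Pi D_n$,
where
\begin{equation}\label{Pi}
\Pi=\prod_{p\in\Lambda}(1+g(p))=2\prod_{l=1}^\infty(1+e^{-4\ga l})^2 .
\end{equation}
Now \eqref{IK}, \eqref{tauPhi} and \eqref{HS} give \eqref{main1} with
$C=\Pi/\vt_4(0)$. By \eqref{A4} and \eqref{A5}, this is \eqref{main2}.
The inequalities hold because $0\le\mathbf M_n\le\frac12$ and
$\mathbf M_n-\mathbf M_{n+1}$ is a positive operator of rank one.
\end{proof}

\section{Reduction to integral operators on a circle}

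Up to conjugation by $\sqrt{w_0}$, the kernel of $\mathbf P_n$ is
\[
Q(p,p')=w_0(p)\sum_{k<n}P_k(p)P_k(p').
\]
Introduce
\[
W(z)=\left(\frac{\vt_1(z)}{\vt_1(z-\om)}\right)^n,\qquad
G(u,v)=S_{n\om}(v-u)\frac{W(u)}{W(v)}\,.
\]
By \eqref{A1}, $W(z+\pi)=W(z)$ and $W(z+iL)=e^{-2in\om}W(z)$. Hence, in each variable,
$G$ has period $iL$ and changes sign under a shift by $\pi$. Fix $x\in(0,\pi/2)$.
On the cylinder $\C/iL\Z$, let $\Gamma_\pm$ be the circles
$\Re z=\frac\om2\pm x$, oriented upward.

\begin{prop}\label{propkernel}
For $p,p'\in\Lambda$,
\begin{equation}\label{kernel}
\delta_{pp'}-Q(p,p')=\frac{2\pi}{L}\,\frac{1+e^{\pi p'}}{(2\pi i)^2}
\int_{\Gamma_+}\int_{\Gamma_-}e^{pu-p'v}G(u,v)\,du\,dv .
\end{equation}
\end{prop}

\begin{proof}
Let $r(v)=\Res_{u=\om}e^{pu}G(u,v)$. We first show that
\begin{equation}\label{Qres}
Q(p,p')=\frac{2\pi}{L(1+e^{\pi p})}\Res_{v=0}e^{-p'v}r(v).
\end{equation}
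Denote the right-hand side by $\widetilde Q$. The pole at $u=\om$ has order at most
$n$, so $\widetilde Q$ is $w_0(p)$ times a polynomial in $p$ of degree less than $n$.
For small $\ep$ and $|y|<\ep/2$, \eqref{S0} gives
\[
\sum_{p\in\Lambda}e^{-py}\widetilde Q(p,p')
=\frac1{2\pi i}\oint_{|v|=\ep}e^{-p'v}\Res_{u=\om}\big[S_0(u-y)G(u,v)\big]\,dv .
\]
The function in brackets is elliptic in $u$, and its other poles are at $u=y$ and
$u=v$. Its residue at $\om$ is therefore $S_0(v-y)-G(y,v)$. The first term
contributes $e^{-p'y}$ to the integral. The second contributes $O(y^n)$, because of
the factor $W(y)$. Thus $\sum_pp^j\widetilde Q(p,p')=(p')^j$ for $j<n$. These
properties characterize $Q$, and \eqref{Qres} follows.

Let $v\in\Gamma_+$, $v\ne\om$. Between $\Gamma_-$ and $\Gamma_-+\pi$, the poles of
$G(\cdot,v)$ are $\om$ and $v$, the latter with residue $-1$. Therefore
\begin{equation}\label{unf1}
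r(v)=e^{pv}-\frac{1+e^{\pi p}}{2\pi i}\int_{\Gamma_-}e^{pu}G(u,v)\,du .
\end{equation}
Next, $W(v)r(v)$ is a linear combination of the functions $S^{(j)}_{n\om}(v-\om)$,
$j<n$. So $r$ is regular at $\om$, and on the cylinder its poles lie in $\pi\Z$.
Also $r(v+\pi)=-r(v)$. Integrating over $\Gamma_+$ and $\Gamma_+-\pi$, we get
\begin{equation}\label{unf2}
\Res_{v=0}e^{-p'v}r(v)=\frac{1+e^{\pi p'}}{2\pi i}\int_{\Gamma_+}e^{-p'v}r(v)\,dv .
\end{equation}
Insert \eqref{unf1} and \eqref{unf2} into \eqref{Qres}. The term $e^{pv}$ produces
$\delta_{pp'}$, and \eqref{kernel} follows.
\end{proof}

Let $J=[-L/2,L/2]$. Define operators on $L^2(J)$ by the kernels
\begin{equation}\label{AB}
\begin{aligned}
\mathbf A(\eta,\xi)&=\frac1{2\pi}R(x+i\eta)^n\,S_{n\om}(2x+i\eta-i\xi)\,R(x-i\xi)^n,\\
\mathbf B(\xi,\eta)&=\frac1{2\pi}\Phi(2x+i\eta-i\xi).
\end{aligned}
\end{equation}
Both kernels are smooth and $L$-periodic in each variable.

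\begin{prop}\label{propAB}
For every $x\in(0,\pi/2)$ and $m\ge1$ we have
$\tr\mathbf M_n^m=\tr(\mathbf{AB})^m$. Consequently
$\det(\I-\lambda\mathbf M_n)=\det(\I-\lambda\mathbf{AB})$ for all $\lambda\in\C$, and
\[
D_n=\det(\I-\mathbf{AB}).
\]
\end{prop}

\begin{proof}
With $p_{m+1}=p_1$, we have
\[
\tr\mathbf M_n^m=\sum_{p_1,\dots,p_m}\prod_{j=1}^m
\big(\delta_{p_jp_{j+1}}-Q(p_j,p_{j+1})\big)f(p_{j+1}).
\]
Insert \eqref{kernel}, with variables $u_j,v_j$ in the $j$-th factor. Since
$f(p)(1+e^{\pi p})=e^{\pi p/2-\pi|p|/2}$, the sum over $p_{j+1}$ is
\[
\frac{2\pi}L\sum_{p\in\Lambda}e^{p(u_{j+1}-v_j)+\pi p/2-\pi|p|/2}=\Phi(v_j-u_{j+1}).
\]
It converges absolutely and uniformly, because $\Re(v_j-u_{j+1})=2x\in(0,\pi)$.
Now set $u=\frac{\om+iL}2-x+i\xi$ and $v=\frac{\om+iL}2+x+i\eta$, with
$\xi,\eta\in J$. By \eqref{A1} and $R(-z)=1/R(z)$,
\[
W(u)/W(v)=R(x+i\eta)^nR(x-i\xi)^n .
\]
This gives the equality of the traces. The operator $\mathbf{AB}$ is a product of two
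Hilbert-Schmidt operators, and the traces of its powers determine its Fredholm
determinant.
\end{proof}

\section{Expansion in walks. Proof of Theorem \ref{th1}}\label{secwalks}

In this section $x=\pi/4$. Set
\[
N=n\sin\om,\qquad s=4Nq,\qquad U(\xi)=R(\pi/4+i\xi)^n,\quad \xi\in\R,
\]
and let $V$ be as in \eqref{defD}. Note that $U(\xi+L)=e^{2in\om}U(\xi)$. From now
on, $\const$ stands for an absolute constant. The constants implied by $O(\cdot)$
are also absolute, except in Section \ref{secrem}.

\begin{lem}\label{lemU}
On $J$ we have $|U|\le V^{1/2}$. If $N\ge1$, then $\int_J|U-V|\,d\xi\le\const/N$.
\end{lem}

\begin{proof}
By \eqref{A2},
\[
R(\pi/4+i\xi)=\prod_{j=1}^\infty\chi(q^{2j-1}e^{-2\xi})\,
\overline{\chi(q^{2j-1}e^{2\xi})},\qquad
\chi(r)=\frac{1-ire^{-i\om}}{1-ire^{i\om}}\,.
\]
For $\xi\in J$ all the arguments of $\chi$ lie in $(0,1]$. For such $r$,
\[
|\chi(r)|^2=\frac{1-2r\sin\om+r^2}{1+2r\sin\om+r^2}
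\le\exp\Big(-\frac{4r\sin\om}{1+r^2}\Big)\le e^{-2r\sin\om}.
\]
Keeping only the factor $j=1$, we obtain $|U|\le V^{1/2}$.

Since $|\sin j\om|\le j\sin\om$, for $r\le\frac12$ we have
\[
\log\chi(r)=2i\sum_{j\ge1}\frac{(ir)^j}{j}\sin j\om=-2r\sin\om+O(r^2\sin\om).
\]
Put $h=s\cosh2\xi$ and $r=qe^{2|\xi|}$, so that $2Nr\le h\le4Nr$. If $r\le\frac12$,
then $\log U=-h+O(Nr^2)=-h+O(h^2/N)$. As $|U|$ and $V$ are at most $e^{-h/2}$, this
implies
\[
|U-V|\le\const\,h^2e^{-h/2}/N .
\]
If $r>\frac12$, then $h>N$, and the same bound follows from $|U-V|\le2e^{-h/2}$.
Finally, $\int_\R h^2e^{-h/2}d\xi\le\const$, because
$\frac12se^{2|\xi|}\le h\le se^{2|\xi|}$.
\end{proof}

Write $\hat k(p)=\int_\R k(y)e^{ipy}dy$. Then
$\hat k_1(p)=1/(2\cosh\frac{\pi p}2)$ and $\hat k_2(p)=e^{-\pi|p|/2}$. In particular,
$\|\mathbf T_1\|=\frac12$ and $\|\mathbf T_2\|=1$. The convolution $\kappa=k_1*k_2$
satisfies $\hat\kappa=f$, so the positive function $\be=\sum_{m\ge1}\kappa^{*m}/m$
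has $\hat\be(p)=\log(1+e^{-\pi|p|})$. Expanding the logarithm, we find
\begin{equation}\label{beta}
\be(y)=\sum_{j\ge1}\frac{(-1)^{j-1}}{\pi^2j^2+y^2}=\frac1{2y^2}-\frac1{2y\sinh y}\,,
\qquad \be(0)=\frac1{12}\,.
\end{equation}

By \eqref{Ssum}, and by Poisson summation in \eqref{Phi},
\[
\mathbf A(\eta,\xi)=\sum_{\nu\in\Z}U(\eta)k_1(\xi+\nu L-\eta)\overline{U(\xi+\nu L)},
\qquad \mathbf B(\xi,\eta)=\sum_{\nu\in\Z}k_2(\eta+\nu L-\xi).
\]
For a walk $X=(X_0,\dots,X_{2m})$ on $\R$ with steps $Y_j=X_j-X_{j-1}$, put
\[
k(X)=\prod_{j=1}^mk_1(Y_{2j-1})k_2(Y_{2j}),\qquad
\mathcal U(X)=\prod_{j=1}^mU(X_{2j-2})\overline{U(X_{2j-1})}.
\]
We have $-\log D_n=\sum_m\frac1m\tr(\mathbf{AB})^m$. Unfolding the integrals in the
traces from the circle to the line gives
\begin{equation}\label{unfold}
-\log D_n=\sum_{\nu\in\Z}\sum_{m\ge1}\frac1m\int_JdX_0\int_{\R^{2m-1}}
k(X)\,\mathcal U(X)\,dX_1\cdots dX_{2m-1},
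\end{equation}
where $X_{2m}=X_0+\nu L$. By Lemma \ref{lemU}, $|\mathcal U|\le e^{-s}$. Hence the
series converges absolutely, and its $\nu$-th term has modulus at most
$e^{-s}L\be(\nu L)$.

\medskip
{\bf Proof of Theorem \ref{th1}.}
In view of Propositions \ref{propholes} and \ref{propAB}, only the upper bound in
\eqref{main3} remains to be proved. By Poisson summation and the monotonicity of
$\hat\be$ in $|p|$,
\[
L\sum_{\nu\in\Z}\be(\nu L)=\sum_{p\in\Lambda}\hat\be(p)
\le\log2+\frac L{2\pi}\int_\R\hat\be(p)\,dp=\log2+\frac L{12}\,.
\]
Together with \eqref{unfold}, this proves \eqref{main3}.\qed

\medskip
We record two further facts. Let $\mu_m$ be the measure with density $k(X)$ on the
closed walks, $X_0=X_{2m}=0$, and let $\mu=\sum_m\mu_m/m$. The mass of $\mu_m$ is
$\kappa^{*m}(0)\le\const\,2^{-m}$, and the mass of $\mu$ is $\frac1{12}$. Since
$\be(y)\le1/(2y^2)$, the terms $\nu\neq0$ in \eqref{unfold} add up to $O(L^{-1})$.
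Therefore
\begin{equation}\label{closed}
-\log D_n=\int d\mu(X)\int_J\mathcal U(\xi+X)\,d\xi+O(L^{-1}).
\end{equation}

\begin{lem}\label{lemstep}
Under $\mu_m$, the step $Y_j$ has density at most $\const\,m^32^{-m}k_i(y)k_2(y)$,
where $i=1$ for odd $j$ and $i=2$ for even $j$. In particular,
$\int\sum_j|Y_j|\,d\mu<\infty$.
\end{lem}

\begin{proof}
The probability densities $2k_1$ and $k_2$ are bounded by $\const\,k_2$. If $r$ steps
add up to $y$, then one of them has length at least $|y|/r$. So a convolution of $r$
of these densities is at most $\const\,rk_2(y/r)\le\const\,r^3k_2(y)$ at $y$. Apply
this to the $2m-1$ steps other than $Y_j$.
\end{proof}

\section{Large $n$ asymptotics of the remainder. Proof of Theorem \ref{th2}}
\label{secrem}

\begin{lem}\label{lemsaddle}
The function $R$ has a unique critical point $z_0$ in $(0,\pi/2)$, and
\eqref{defrho} holds. Moreover, $|R(z_0+i\xi)|<R(z_0)$ for $0<|\xi|\le L/2$.
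\end{lem}

\begin{proof}
By \eqref{A2}, $0<R<1$ on $(0,\pi/2)$, while $R(0)=R(\pi/2)=1$. So $R$ has a minimum
at some $z_0\in(0,\pi/2)$. The function $R'/R$ is even and elliptic, with periods
$\pi$ and $iL$, and it has order two. Its zeros are therefore $\pm z_0$, and they are
simple. This proves the first statement.

Let $x_\pm=z_0\pm\om/2$. By the first formula in \eqref{A3},
\[
|R(z_0+i\xi)|^2=
\frac{\vt_4^2(x_-)|\vt_4(i\xi)|^2+\vt_1^2(x_-)|\vt_1(i\xi)|^2}
{\vt_4^2(x_+)|\vt_4(i\xi)|^2+\vt_1^2(x_+)|\vt_1(i\xi)|^2}\,.
\]
Here $\vt_1(i\xi)\ne0$. Hence $R(z_0)^2-|R(z_0+i\xi)|^2$ has the sign of
\[
\vt_1^2(x_+)\vt_4^2(x_-)-\vt_4^2(x_+)\vt_1^2(x_-)
=\vt_4^2(0)\vt_1(2z_0)\vt_1(\om)>0,
\]
where we used the second formula in \eqref{A3}.
\end{proof}

Let $e_m>0$ be the $m$-th elementary symmetric function of the eigenvalues of
$\mathbf M_n$, and put $E_m(n)=\vt_4(n\om)e_m$. Then $D_n=\sum_m(-1)^me_m$, which is
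\eqref{main4}. The eigenvalues lie in $[0,1]$, so by the Bonferroni inequalities the
partial sums are alternately upper and lower bounds. By Proposition \ref{propAB}, the
Fredholm expansion and the Andr\'eief identity,
\begin{equation}\label{Em}
E_m(n)=\frac{\vt_4(n\om)}{(m!)^2}\int_{J^{2m}}
\det\big(\mathbf A(\eta_j,\xi_k)\big)_{j,k=1}^m
\det\big(\mathbf B(\xi_k,\eta_j)\big)_{j,k=1}^m\,d\xi\,d\eta .
\end{equation}

Take $x=z_0$. The integrand is
$(2\pi)^{-2m}\prod_jR(z_0+i\eta_j)^nR(z_0-i\xi_j)^n$ times the amplitude
\[
\det\big(S_\al(2z_0+i\eta_j-i\xi_k)\big)\det\big(\Phi(2z_0+i\eta_j-i\xi_k)\big),
\qquad \al=n\om .
\]
The amplitude is analytic and bounded near $J^{2m}$, uniformly in $\al\in\R$. By
\eqref{confl}, \eqref{HS} and \eqref{tauPhi}, near the origin it equals
$\Van(\xi)^2\Van(\eta)^2$ times an analytic function, whose value at the origin is
\begin{equation}\label{ampl}
\frac{\vt_4(\al+2mz_0)}{\vt_4(\al)}
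\left(\frac{2\ga\,\vt_1'(0)}{\pi\,\vt_1(2z_0)}\right)^{m^2}
\frac{\tau_m(t_0)}{\prod_{k<m}(k!)^2}\,.
\end{equation}
This value is bounded away from zero, uniformly in $\al$.

By Lemma \ref{lemsaddle}, the complement of any neighborhood of the origin
contributes an exponentially small fraction of $\rho^{mn}$. Near the origin,
$R(z_0+i\xi)=\sqrt\rho\,\exp(-\sigma\xi^2/2+O(\xi^3))$. We apply the Laplace method,
using the Gaussian integral
\[
\frac1{m!}\int_{\R^m}\Van(\xi)^2e^{-n\sigma|\xi|^2/2}d\xi
=(2\pi)^{m/2}(n\sigma)^{-m^2/2}\prod_{k<m}k!
\]
in $\xi$ and in $\eta$. The terms of relative order $n^{-1/2}$ are odd in
$(\xi,\eta)$ and integrate to zero. With \eqref{ampl}, this gives \eqref{main5}.
Formula \eqref{main6} follows from the cases $m=1,2$ and the two-sided bounds.
Theorem \ref{th2} is proved.

\section{Evaluation of the crossover function}\label{secD}

The operators $V\mathbf T_1$ and $V\mathbf T_2$ are Hilbert-Schmidt, and their product
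has norm at most $\frac12$. Expanding $\log\D$ in traces, we obtain
\begin{equation}\label{Dwalk}
-\log\D(s)=\int d\mu(X)\int_\R\prod_{j=0}^{2m-1}V(\xi+X_j)\,d\xi
=\int K_0\big(s\sqrt{\Sigma_+\Sigma_-}\big)\,d\mu .
\end{equation}
Here $\Sigma_\pm=\sum_{j=0}^{2m-1}e^{\pm2X_j}$, and
$K_0(z)=\int_\R e^{-z\cosh2\xi}d\xi$ is the modified Bessel function. Thus $\D$ is
strictly increasing. Since $\Sigma_+\Sigma_-\ge4$, we also have
\begin{equation}\label{Dlarge}
0<-\log\D(s)\le K_0(2s)/12,
\end{equation}
so $\D(s)\to1$ as $s\to\infty$.

Let $\ga_E$ be the Euler constant. The function $K_0(z)+\log(z/2)+\ga_E$ tends to $0$
as $z\to0$, and its modulus is at most $\const+\log^+z$. Also,
$0\le\log\Sigma_\pm\le\log(2m)+2\sum_j|Y_j|$, which is $\mu$-integrable by Lemma
\ref{lemstep}. By dominated convergence and the symmetry $X\mapsto-X$,
\[
\log\D(s)=\frac1{12}\log\frac s2+\int(\ga_E+\log\Sigma_+)\,d\mu+o(1),\qquad s\to0 .
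\]
Therefore \eqref{main8} is a consequence of the following proposition.

\begin{prop}
We have $\int(\ga_E+\log\Sigma_+)\,d\mu=-\z_{\rm R}'(-1)$.
\end{prop}

\begin{proof}
Let $k_0(\xi)=\sqrt{2/\pi}\,\exp(\xi-e^{2\xi})$. Integrating in the variable
$e^{-2r}$, we find that for $y\le+\infty$,
\begin{equation}\label{k0}
\int_{-\infty}^yk_0(\xi-r)k_0(\eta-r)\,dr
=k_1(\xi-\eta)\exp\big(-e^{-2y}(e^{2\xi}+e^{2\eta})\big).
\end{equation}
Extend $\mu_m$ to a measure $\tilde\mu_m$ on $(X,r_1,\dots,r_m)$ by replacing each
factor $k_1(Y_{2j-1})$ with $k_0(X_{2j-2}-r_j)k_0(X_{2j-1}-r_j)$. By \eqref{k0}, the
marginal of $X$ is $\mu_m$. Given $X$, the variable $\max_jr_j$ has the distribution
function $\exp(-e^{-2y}\Sigma_+)$. This is a Gumbel law with mean
$\frac12(\ga_E+\log\Sigma_+)$. Hence
\begin{equation}\label{split}
\int(\ga_E+\log\Sigma_+)\,d\mu_m
=2\int\max_j(r_j-r_1)\,d\tilde\mu_m+2\int r_1\,d\tilde\mu_m .
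\end{equation}

Consider the first term. The points $r_j-r_1$ form a closed walk of $m$ steps, each
with density $\kappa$. We use the identity of Kac \cite{Kac}: for exchangeable
integrable variables $y_1,\dots,y_m$,
\[
\mathbb E\max(0,y_1,y_1+y_2,\dots,y_1+\dots+y_m)
=\sum_{j=1}^m\frac1j\,\mathbb E\,(y_1+\dots+y_j)^+ .
\]
It shows that the first term equals
\[
\sum_{j=1}^{m-1}\frac2j\int_0^\infty y\,\kappa^{*j}\kappa^{*(m-j)}dy
=\sum_{j=1}^{m-1}\frac m{j(m-j)}\int_0^\infty y\,\kappa^{*j}\kappa^{*(m-j)}dy .
\]
Dividing by $m$ and summing over $m$, we get $\int_0^\infty y\be(y)^2dy$.

Consider the second term. The variable $\xi=-r_1$ has the density
$k_0(\xi)\,(k_0*k_2*\kappa^{*(m-1)})(\xi)$. We have
$\hat k_0(p)=(2\pi)^{-1/2}\Gamma(\frac{1+ip}2)$ and $|\hat k_0|^2=\hat k_1$. The
transform of $\xi k_0(\xi)$ is $\frac12\psi(\frac{1+ip}2)\hat k_0(p)$, where
$\psi=\Gamma'/\Gamma$. By the Parseval identity, the second term in \eqref{split}
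equals
\[
-\frac1{2\pi}\int_\R f(p)^m\,\Re\psi\Big(\frac{1+ip}2\Big)dp .
\]
After division by $m$ and summation, $f^m$ is replaced by $\hat\be$. We now insert
the Gauss formula
\[
\Re\psi\Big(\frac{1+ip}2\Big)
=\int_0^\infty\Big(\frac{e^{-2y}}y-\frac{\cos py}{\sinh y}\Big)dy
\]
and use \eqref{beta}. This gives
\[
\begin{aligned}
\int(\ga_E+\log\Sigma_+)\,d\mu
&=\int_0^\infty\Big(y\be(y)^2+\frac{\be(y)}{\sinh y}-\frac{e^{-2y}}{12y}\Big)dy\\
&=\int_0^\infty\Big(\frac1{4y^2}-\frac1{4\sinh^2y}-\frac{e^{-2y}}{12}\Big)\frac{dy}y\,.
\end{aligned}
\]
For $\Re\ep>2$, the expansion $1/(4\sinh^2y)=\sum_jje^{-2jy}$ gives
\[
\int_0^\infty \frac{y^{\ep-1}\,dy}{4\sinh^2y}=2^{-\ep}\Gamma(\ep)\z_{\rm R}(\ep-1).
\]
Continuation to $0<\Re\ep<2$ amounts to subtracting $1/(4y^2)$ from
$1/(4\sinh^2y)$. So our integral is the limit of
$-2^{-\ep}\Gamma(\ep)\big(\z_{\rm R}(\ep-1)+\frac1{12}\big)$ as $\ep\to0$. Since
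$\z_{\rm R}(-1)=-\frac1{12}$, this limit is $-\z_{\rm R}'(-1)$.
\end{proof}

\section{Uniform asymptotics of $Z_n$. Proof of Theorem \ref{th3}}

We keep the notation of Section \ref{secwalks}. Let $N$ be large, and put
$\ell=\log N$. Call the points of $L/2+L\Z$ {\it barriers}, and let $\widetilde V$ be
the $L$-periodic extension of $V|_J$. For a closed walk $X$, let $\mathcal C(X)$ be
the set of those $\xi\in J$ for which some even step of $\xi+X$ crosses a barrier and
no odd step does. Define
\begin{equation}\label{Xi}
\Xi(N,L)=\int d\mu(X)\int_{\mathcal C(X)}\prod_{j=0}^{2m-1}\widetilde V(\xi+X_j)\,d\xi .
\end{equation}

\begin{prop}\label{propunif}
If $L\ge\ell/2$, then $\Xi(N,L)=O(\ell^{-2})$ and
\begin{equation}\label{compare}
\log\D(s)-\log D_n=\Xi(N,L)+O(N^{-1/4}+L^{-1}).
\end{equation}
\end{prop}

\begin{proof}
At distance $d$ from the nearest barrier, Lemma \ref{lemU} gives
\begin{equation}\label{near}
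\max\big(|U|,\widetilde V\big)\le\widetilde V^{1/2}\le\exp(-Ne^{-2d}).
\end{equation}
Fix $X$ and $j$. The set of $\xi\in J$ for which the $j$-th step of $\xi+X$ crosses a
barrier has measure at most $|Y_j|$. Suppose also that $|Y_j|\le\ell/4$. Then, by
\eqref{near}, the integrands in \eqref{closed} and \eqref{Xi} are at most
$e^{-\sqrt N}$ in modulus on this set. By Lemma \ref{lemstep}, the walks with a
crossing step contribute at most
\[
\const\Big(e^{-\sqrt N}+\int_{\ell/4}^\infty y\,k_i(y)k_2(y)\,dy\Big)
\]
to either integral. For odd steps, $i=1$ and this is $O(N^{-1/4})$. For even steps,
$i=2$ and this is $O(\ell^{-2})$. The latter bound proves that $\Xi=O(\ell^{-2})$.

By the former bound, we may restrict \eqref{closed} to the walks in which no odd step
crosses a barrier. The two ends of each odd step then lie in the same translate of
$J$, and the phases $e^{2i\nu n\om}$ cancel in $\mathcal U$. So we may replace $U$ by
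the periodic extension of $U|_J$. We next replace it by $\widetilde V$, one factor at
a time. All factors have modulus at most $1$, so the total error is at most
\[
\int2m\,d\mu\cdot\int_J|U-V|\,d\xi=O(N^{-1}).
\]

The resulting integral is $\Xi$ plus the contribution of the walks that stay in $J$.
This contribution differs from \eqref{Dwalk} by at most
$\int2m\,d\mu\cdot\int_{\R\setminus J}V\,d\xi$. Since $V\le\exp(-2Ne^{2d})$ at
distance $d$ outside $J$, the difference is $O(e^{-N})$. This proves \eqref{compare}.
\end{proof}

If $L\ge\ell/2$, Proposition \ref{propunif} gives $\log D_n=\log\D(s)+O(\ell^{-1})$.
If $L<\ell/2$, then $s>4\sqrt N$, and both $\log D_n$ and $\log\D(s)$ are
$O(e^{-\sqrt N})$ by \eqref{main3} and \eqref{Dlarge}. In view of \eqref{main1}, this
proves \eqref{main7}. The properties of $\D$ were established in Section \ref{secD}.
Theorem \ref{th3} is proved.

\section{The critical line. Proof of Theorem \ref{th4}}

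Fix $n$ and $\z$, with $N$ large. Put $t=\z\ga$, so that $\sin\om=\cos(\pi\z/2)$, and
let $\ga\to0$. Then $(a,b,c)/\ga\to(1-\z,1+\z,2)$, $F/\ga\to F_c$ and
$\vt_4(n\om)\to1$. By \eqref{main2} and \eqref{main8},
\[
C\,\D(4Nq)\to e^{-\z_{\rm R}'(-1)}(2N)^{1/12}.
\]
In addition,
\[
\widetilde V(L/2+\xi)\to v(\xi)=\exp(-2Ne^{-2|\xi|}).
\]
The inner integral in \eqref{Xi} is at most $\sum_j|Y_j|$. By Lemma \ref{lemstep} and
dominated convergence, $\Xi(N,L)$ tends to a limit $\Xi(N)$. It is given by the same
integral, with $\xi\in\R$, a single barrier at $0$, and $v$ in place of
$\widetilde V$. Passing to the limit in \eqref{main1} and \eqref{compare}, and using
the homogeneity of $Z_n$, we find that on the critical line
\[
Z_n=e^{-\z_{\rm R}'(-1)}(2N)^{1/12}F_c^{n^2}\exp\big(-\Xi(N)+O(N^{-1/4})\big).
\]
Theorem \ref{th4} now follows from the next lemma.

\begin{lem}
As $N\to\infty$, $\ell^2\,\Xi(N)\to\frac1{24}$.
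\end{lem}

\begin{proof}
Let $v_\pm=v\,\mathbf 1_{\{\pm\xi>0\}}$. Sort the walks according to the side of $0$
on which each odd step lies. This gives
\begin{equation}\label{signs}
\Xi(N)=\sum_{m\ge2}\frac1m\sum_{\ep}\tr\prod_{j=1}^m
\big(\mathbf T_1\,v_{\ep_j}\mathbf T_2\,v_{\ep_{j+1}}\big),
\end{equation}
where $\ep$ runs over the nonconstant sequences in $\{+,-\}^m$, and $\ep_{m+1}=\ep_1$.

Conjugate all operators by the unitary dilation $\xi=\ell y$. As $N\to\infty$, we
then have the strong limits
\[
\mathbf T_1\to\tfrac12\I,\qquad \mathbf T_2\to\I,\qquad
v_\pm\to\mathbf 1_{\{\pm y>1/2\}}.
\]
The kernel of $\ell\,v_+\mathbf T_2v_-$ becomes
$\ell^2v(\ell y)k_2(\ell(y-y'))v(\ell y')$ on the quadrant $y>0>y'$. It converges
almost everywhere to
\[
\mathbf H(y,y')=\frac{\mathbf 1_{\{y>1/2,\;y'<-1/2\}}}{2(y-y')^2}\,.
\]
The convergence also holds in $L^2$. Indeed, for $y-y'\ge\frac14$ the kernel is
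dominated by $\frac12(y-y')^{-2}$, which is square integrable on that part of the
quadrant. For $y-y'<\frac14$ the kernel is at most $\ell^2e^{-\sqrt N}$. The
Hilbert-Schmidt norm of the limit satisfies
\[
\|\mathbf H\|_2^2=\frac14\int_1^\infty\frac{r-1}{r^4}\,dr=\frac1{24}\,.
\]
In particular, $\delta=\|v_+\mathbf T_2v_-\|_2=O(\ell^{-1})$.

There are $2\binom m{2r}$ sequences $\ep$ with $2r$ cyclic sign changes, and the trace
for each of them is at most $2^{-m}\delta^{2r}$. Since
$\sum_{r\ge2}\binom m{2r}\delta^{2r}\le m^4\delta^4(1+\delta)^m$, the terms with
$r\ge2$ contribute $O(\ell^{-4})$ to \eqref{signs}.

For $r=1$ there are $m(m-1)$ sequences. Each product, multiplied by $\ell^2$, contains
two factors that converge in the Hilbert-Schmidt norm, to $\mathbf H$ and to
$\mathbf H^*$. The other factors are uniformly bounded and converge strongly. Hence
$\ell^2$ times the trace tends to $2^{-m}\|\mathbf H\|_2^2$. By dominated convergence,
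\[
\ell^2\,\Xi(N)\to\frac1{24}\sum_{m\ge2}(m-1)2^{-m}=\frac1{24}\,.\qedhere
\]
\end{proof}

\appendix

\section{Theta function identities}\label{app}

Formulae \eqref{A1}--\eqref{A4} can be found in \cite[Chapter 21]{WW}. The function
$\vt_1$ is odd, with simple zeros on $\pi\Z+iL\Z$. The function $\vt_4$ is even, and
it is positive on $\R$. We have
\begin{equation}\label{A1}
\begin{gathered}
\vt_1(z+\pi)=-\vt_1(z),\qquad \vt_4(z+\pi)=\vt_4(z),\\
\vt_j(z+iL)=-q^{-1}e^{-2iz}\vt_j(z),\quad j=1,4,\\
\vt_1(z+iL/2)=iq^{-1/4}e^{-iz}\vt_4(z).
\end{gathered}
\end{equation}
The product formula is
\begin{equation}\label{A2}
\vt_4(z)=\prod_{j=1}^\infty(1-q^{2j})(1-q^{2j-1}e^{2iz})(1-q^{2j-1}e^{-2iz}),
\end{equation}
and the addition formulae are
\begin{equation}\label{A3}
\begin{aligned}
\vt_4(y+z)\vt_4(y-z)\vt_4^2(0)&=\vt_4^2(y)\vt_4^2(z)-\vt_1^2(y)\vt_1^2(z),\\
\vt_1(y+z)\vt_1(y-z)\vt_4^2(0)&=\vt_1^2(y)\vt_4^2(z)-\vt_4^2(y)\vt_1^2(z).
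\end{aligned}
\end{equation}
The Jacobi imaginary transformation, followed by the product formula for $\vt_2(0)$
with nome $e^{-2\ga}$, gives
\begin{equation}\label{A4}
\vt_4(0)=2\sqrt{\frac{2\ga}\pi}\;e^{-\ga/2}
\prod_{l=1}^\infty(1-e^{-4\ga l})(1+e^{-4\ga l})^2 .
\end{equation}
The modular transformation of the Dedekind eta function reads
\begin{equation}\label{A5}
q^{1/12}\prod_{l=1}^\infty(1-q^{2l})
=\sqrt{\frac{2\ga}\pi}\;e^{-\ga/6}\prod_{l=1}^\infty(1-e^{-4\ga l}).
\end{equation}
Finally, the Frobenius determinant \cite{Fro} is
\begin{equation}\label{A6}
\begin{aligned}
\det\big(S_\al(v_j-u_k)\big)_{j,k=1}^m
&=\vt_1'(0)^m\,\frac{\vt_4\big(\al+\sum_j(v_j-u_j)\big)}{\vt_4(\al)}\\
&\quad\times\frac{\prod_{j<k}\vt_1(v_k-v_j)\vt_1(u_j-u_k)}{\prod_{j,k}\vt_1(v_j-u_k)}\,.
\end{aligned}
\end{equation}
It is usually stated with $\vt_1$ in place of $\vt_4$. The form \eqref{A6} follows on
shifting $\al$ by $iL/2$ and using \eqref{A1}.

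\end{document}
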